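\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ds}{(-\Delta)^{s/2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A minimizer at every distance]{Stability for the Sobolev inequality:\\ a minimizer at every distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Sobolev deficit has a minimizer at every prescribed relative distance from the Talenti bubbles, and that minimizing sequences are precompact up to symmetries. This holds for all $d\geq 1$ and $s\in(0,d/2)$. It implies K\"onig's theorem that the Bianchi--Egnell constant is attained for $d\geq 2$. The main ingredient is a gluing construction which extends K\"onig's strict two-bubble inequality to arbitrary splittings. At small distance the minimizer is unique, positive and radial up to symmetries, and we show that this can fail at large distance. The existence result extends to the Beckner--Onofri inequality and to the reverse Sobolev inequalities of order $s<d/2+1$.
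\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\geq 1$, $s\in(0,d/2)$ and $p=\frac{2d}{d-2s}$. Equality in the sharp Sobolev inequality $\|\ds f\|_2^2\geq S_d\|f\|_p^2$ holds, for real $f\neq0$, exactly on the manifold of Talenti bubbles \cite{Lieb}
\[
\mathcal M=\left\{x\mapsto c\,(\lambda^{-2}+|x-b|^2)^{-\frac{d-2s}2}\,:\,\lambda>0,\ b\in\R^d,\ c\neq0\right\}.
\]
For $f\in\dot H^s(\R^d)\setminus\{0\}$ we define the relative deficit and the relative squared distance by
\[
\delta(f):=1-\frac{S_d\|f\|_p^2}{\|\ds f\|_2^2},\qquad
\mathsf t(f):=\inf_{h\in\mathcal M}\frac{\|\ds(f-h)\|_2^2}{\|\ds f\|_2^2}\in[0,1).
\]
Bianchi and Egnell \cite{BiEg} for $s=1$, and Chen, Frank and Weth \cite{ChFrWe} for general $s$, proved that
\begin{equation}\label{BE}
\delta(f)\geq c_{BE}(s)\,\mathsf t(f)
\end{equation}
with a best constant $c_{BE}(s)>0$. See \cite{DEFFL} for explicit lower bounds.

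K\"onig \cite{Ko} showed that $c_{BE}(s)$ is attained if $d\geq2$. He conjectured that it is not attained if $d=1$ \cite{Ko1d}. This was proved for $s$ near $1/2$ in \cite{PWW}, and the full conjecture is settled in the preprint \cite{Line}. Attainment has since been studied for several other inequalities, see, e.g., \cite{AKRW,CGK,ChWa,DoSe}. Each of these results concerns the best constant in a linear bound such as \eqref{BE}.

The optimal form of the stability inequality is not linear. It reads $\delta(f)\geq\Phi(\mathsf t(f))$, where
\begin{equation}\label{Phi}
\Phi(t):=\inf\{\delta(f)\,:\,\mathsf t(f)=t\},
\end{equation}
and $c_{BE}(s)=\inf_{0<t<1}\Phi(t)/t$. The theorem of \cite{Ko} gives a minimizer for \eqref{Phi} at those $t$ for which $\Phi(t)/t$ is smallest. We shall prove that \emph{there is a minimizer for every $t\in(0,1)$, in every dimension}. For the isoperimetric inequality among planar convex sets, the analogous problem with prescribed asymmetry was solved in \cite{AFN}.

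\subsection{Loss of compactness at prescribed distance}
The argument in \cite{Ko} multiplies one part of a splitting sequence by a constant. This reduces all splittings to that into two equal bubbles, which is then excluded by an explicit expansion. Such a multiplication changes $\mathsf t(f)$, so it is not available for \eqref{Phi}. We must instead exclude splittings into any number of parts of unknown shape.

Let $\mathcal M_1$ be the set of positive $h\in\mathcal M$ with $\|h\|_p=1$. As in \cite{Ko}, let $\mathsf m(f)=\sup_{h\in\mathcal M_1}(\int fh^{p-1})^2$. We consider
\begin{equation}\label{F}
F(E):=\sup\left\{\int_{\R^d}|f|^p\,:\,\|\ds f\|_2^2\leq S_dE,\ \ \mathsf m(f)\leq1\right\},\qquad E\geq0.
\end{equation}
It will turn out that
\begin{equation}\label{PhiF}
\Phi(t)=1-E^{-1}F(E)^{2/p}\qquad\text{for } E=(1-t)^{-1}.
\end{equation}
When a sequence splits, the energies and the integrals $\int|f|^p$ of its parts add up, while $\mathsf m$ takes the largest of their values. Thus compactness is a question of strict superadditivity of $F$.

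\subsection{Main results}
In the following four theorems, $d\geq1$ and $s\in(0,d/2)$ are arbitrary unless stated otherwise.

\begin{theorem}\label{thm strict}
For all $E_1,E_2>0$ one has $F(E_1+E_2)>F(E_1)+F(E_2)$. In particular, $\Phi(1-\frac1k)<1-k^{-2s/d}$ for every integer $k\geq2$.
\end{theorem}

The case $E_1=E_2=1$ gives the inequality $c_{BE}(s)<2-2^{\frac{d-2s}d}$ of \cite[Theorem 1.1]{Ko}. Our main result is the following.

\begin{theorem}\label{thm main}
Let $t\in(0,1)$. Suppose that $\|\ds f_n\|_2=1$, $\mathsf t(f_n)\to t$ and $\delta(f_n)\to\Phi(t)$. Then, after translations and dilations, a subsequence of $(f_n)$ converges strongly in $\dot H^s(\R^d)$. In particular, $\Phi(t)$ is attained. Moreover, $\Phi$ is continuous and strictly increasing on $(0,1)$.
\end{theorem}

The next two results describe the ends of the interval $(0,1)$.

\begin{theorem}\label{thm small}
There is $t_0=t_0(d,s)>0$ such that for $0<t<t_0$ the minimizer of \eqref{Phi} is unique up to conformal transformations and scalar multiples. It can be chosen positive and radial. As $t\to0$,
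\begin{equation}\label{expansion}
\Phi(t)=\frac{4s}{d+2s+2}\,t-\frac{(p-1)(p-2)\gamma_d}{3\,\alpha_2^{3/2}}\,t^{3/2}+O(t^2),
\end{equation}
where $\alpha_2=\frac{(d+2s)(d+2s+2)}{(d-2s)(d-2s+2)}$ and $\gamma_d=\frac{2(d-1)}{d+5}\sqrt{\frac{2(d+3)}d}$.
\end{theorem}

That a cubic term lowers the quotient for $d\geq2$ is the observation of \cite{KoStrict}. Formula \eqref{expansion} gives its optimal size.

\begin{theorem}\label{thm large}
Let $\Lambda:=\sup_{E>0}F(E)/E$.
\begin{enumerate}[(i)]
\item One has $1<\Lambda<\infty$ and $1-\Phi(t)\sim\Lambda^{2/p}(1-t)^{2s/d}$ as $t\to1$.
\item Let $\theta\in[2/p,1]$. The best constant in the refined Sobolev inequality
$\|f\|_p\leq C_\theta\|\ds f\|_2^{\theta}\,\mathsf m(f)^{(1-\theta)/2}$
is attained if and only if $\theta>2/p$.
\item Let $s=1$ and let $d$ be large enough. Then, for $t$ close enough to $1$, no minimizer of \eqref{Phi} is both radial and of one sign.
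\end{enumerate}
\end{theorem}

These results contain \cite[Theorem 1.2]{Ko}. Indeed, $\Phi(t)/t$ tends to $\frac{4s}{d+2s+2}$ as $t\to0$ and to $1$ as $t\to1$. For $d\geq2$ both limits exceed $c_{BE}(s)$, by \eqref{expansion}. Hence every minimizing sequence for $c_{BE}(s)$ has a subsequence to which Theorem \ref{thm main} applies. We do not determine $c_{BE}(s)$, nor whether its minimizers lie in the range $t<t_0$.

In Section \ref{sec high} we prove the analogue of the existence theorem for $d/2\leq s<d/2+1$.

Let us describe the proof of Theorems \ref{thm strict} and \ref{thm main}. Its outline is familiar from concentration-compactness \cite{Lions}, see also \cite{GLN}: if compactness fails, one extracts two parts which are themselves optimal and shows that they attract each other. The difficulty is the constraint $\mathsf m\leq1$. It consists of infinitely many inequalities, and each part disturbs those of the other at the same order as the attraction. We therefore subtract from each part a mollified copy of the tail of the other. To first order this restores the constraint and preserves $\int|f|^p$, while it \emph{lowers} the energy. The Lagrange multiplier of the energy is not known to be positive, so we turn the saved energy into a gain by a second-order effect. Namely, we spend it on a fast oscillation, which the constraint hardly detects.

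\section{Preliminaries}

We work on $\Sp^d$ with its uniform probability measure. The facts in this paragraph and the next can be found in \cite{Be,Frank}. Put $a=\frac{d-2s}2$, and let $\cH_\ell$ be the space of spherical harmonics of degree $\ell$. Let $P$ act on $\cH_\ell$ as multiplication by
\[
\alpha_\ell=\prod_{j=0}^{\ell-1}\frac{j+d/2+s}{j+d/2-s}\asymp(1+\ell)^{2s}.
\]
Thus $\alpha_0=1$ and $\alpha_1=p-1$. The operator $P^{-1}$ has kernel $\kappa|\xi-\xi'|^{-2a}$ for some $\kappa>0$. We equip $H^s=H^s(\Sp^d)$ with the scalar product $\langle u,v\rangle=\int uPv$ and the associated norm $\|u\|$.

Let $B\in\mathcal M_1$ be the multiple of $(1+|x|^2)^{-a}$, and let $\mathcal S:\R^d\to\Sp^d$ be the inverse stereographic projection. The relation $f=B\cdot(u\circ\mathcal S)$ identifies $\dot H^s(\R^d)$ with $H^s$, with $\|f\|_p=\|u\|_p$ and $\|\ds f\|_2^2=S_d\|u\|^2$. The set $\mathcal M_1$ becomes the set of functions
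\[
h_z(\xi)=\left(\frac{1-|z|^2}{|\xi-z|^2}\right)^{a},\qquad z\in\R^{d+1},\ |z|<1,
\]
which satisfy $Ph_z=h_z^{p-1}$. For a conformal map $\phi$ of $\Sp^d$ with Jacobian $J_\phi$, the transformation $Tu=J_\phi^{1/p}\,u\circ\phi$ preserves $\|\cdot\|$ and $\|\cdot\|_p$ and permutes the $h_z$. The translations and dilations of $\R^d$ already act transitively on them.

We write $u^{p-1}$ for $|u|^{p-2}u$ and set
\[
N(u)=\int|u|^p,\qquad \hat u(z)=\langle u,h_z\rangle=\int u\,h_z^{p-1},\qquad \|u\|_*=\sup_{|z|<1}|\hat u(z)|.
\]
Then $\mathsf m(f)=\|u\|_*^2$ and $\|u\|_*\leq\|u\|_p\leq\|u\|$. Also $\hat u(z)\to0$ as $|z|\to1$, since $h_z\rightharpoonup0$. Projecting onto the lines $\R h_z$ gives, as in \cite{DEFFL,Ko},
\begin{equation}\label{dist}
\mathsf t(f)=1-\|u\|_*^2/\|u\|^2.
\end{equation}
Finally, $F(E)=\sup\{N(u):\|u\|^2\leq E,\ \|u\|_*\leq1\}$. By homogeneity, for $c>0$,
\begin{equation}\label{scaling}
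\|v\|^2\leq c^2E,\quad \|v\|_*\leq c\qquad\Longrightarrow\qquad N(v)\leq c^pF(E).
\end{equation}

\begin{lemma}\label{lem refined}
There is $C=C(d,s)$ such that $N(u)\leq C\|u\|^2\|u\|_*^{p-2}$ for all $u\in H^s$.
\end{lemma}

\begin{proof}
The inequality of G\'erard, Meyer and Oru \cite{GMO} states that
\[
\|f\|_p^p\leq C\|\ds f\|_2^2\,\Big(\sup_{j\in\mathbb Z}2^{-ja}\|\Delta_jf\|_\infty\Big)^{p-2},
\]
where the $\Delta_j$ are the Littlewood--Paley projections. Let $K=B^{p-1}$ and $K_\lambda=\lambda^dK(\lambda\,\cdot)$. Then $\|u\|_*=\sup_{\lambda>0}\lambda^{-a}\|K_\lambda*f\|_\infty$. As $K$ is a positive mixture of Gaussians, its Fourier transform is positive, and smooth away from the origin. Hence $\Delta_jf=\Psi_{2^j}*K_{2^j}*f$ for a fixed Schwartz function $\Psi$, and the claim follows.
\end{proof}

Only a compact set of parameters $z$ matters when the constraint $\|u\|_*\leq1$ is perturbed. Put
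\[
[\psi]_u:=\sup\{|\hat\psi(z)|\,:\,|\hat u(z)|\geq1/3\},\qquad\sup\emptyset:=0.
\]
The functions $h_z^{p-1}$ involved here are bounded in every $C^M$. Therefore
\begin{equation}\label{smoothing}
[\psi]_u\leq C_u\|\psi\|_1\qquad\text{and}\qquad[\psi]_u\leq C_{u,M}\|\psi\|_{H^{-M}}\quad\text{for all }M>0.
\end{equation}

\begin{lemma}\label{lem constraint}
Let $\|u_1\|_*,\|u_2\|_*\leq1$, let $T$ be a conformal transformation and let $\|v-u_1-Tu_2\|\leq1/3$. Then
\[
\|v\|_*\leq1+\max\left\{[v-u_1]_{u_1},\,[T^{-1}v-u_2]_{u_2}\right\}.
\]
In particular, $\|u+\psi\|_*\leq1+[\psi]_u$ if $\|u\|_*\leq1$ and $\|\psi\|\leq1/3$.
\end{lemma}

\begin{proof}
Let $h=h_z$. If $|\langle u_1,h\rangle|\geq1/3$, then $|\langle v,h\rangle|\leq1+[v-u_1]_{u_1}$. If $|\langle u_2,T^{-1}h\rangle|\geq1/3$, then $|\langle v,h\rangle|\leq1+[T^{-1}v-u_2]_{u_2}$. Otherwise $|\langle v,h\rangle|\leq1$. For the last claim take $u_2=0$.
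\end{proof}

Let $e=\mathcal S(0)$. For $\eps=(4\mu)^a$, let $T_\eps$ be the transformation which corresponds to the dilation $f\mapsto\mu^{-a}f(\cdot/\mu)$. Then
\[
T_\eps1=\eps\,\big(|\xi-e|^2+\mu^2|\xi+e|^2\big)^{-a}.
\]
For continuous $u$ and $\xi\neq e$ it follows that
\begin{equation}\label{tail}
|T_\eps u(\xi)|\leq\frac{\eps\|u\|_\infty}{|\xi-e|^{2a}},\qquad\lim_{\eps\to0}\eps^{-1}T_\eps u(\xi)=\frac{u(-e)}{|\xi-e|^{2a}}.
\end{equation}
The same holds for $T_\eps^{-1}$ with $e$ replaced by $-e$. In particular,
\begin{equation}\label{tail q}
\|T_\eps^{\pm1}u\|_q\leq C_q\,\eps\|u\|_\infty\qquad\text{for }1\leq q<p/2.
\end{equation}
By density, $T_\eps^{\pm1}u\rightharpoonup0$ in $H^s$ as $\eps\to0$, for every $u\in H^s$.

\begin{lemma}\label{lem F}
The function $F$ is continuous and nondecreasing. It satisfies $F(E)=E^{p/2}$ for $E\leq1$, $F(E)\leq CE$ for all $E$, and $F(E_1+E_2)\geq F(E_1)+F(E_2)$.
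\end{lemma}

\begin{proof}
Clearly $F$ is nondecreasing, and $F(E)/E^{p/2}$ is nonincreasing by \eqref{scaling}. This gives continuity. Sobolev's inequality and constant functions give the value for $E\leq1$, and Lemma \ref{lem refined} gives the linear bound.

Let $u_i$ be admissible for $F(E_i)$ and let $v=u_1+T_\eps u_2$. As $\eps\to0$ we have $\|v\|^2\to\|u_1\|^2+\|u_2\|^2$, and $N(v)\to N(u_1)+N(u_2)$ by the Brezis--Lieb lemma \cite{BrLi}. Moreover, $\limsup\|v\|_*\leq1$ by Lemma \ref{lem constraint} and \eqref{smoothing}. Now \eqref{scaling} gives superadditivity.
\end{proof}

The last lemma of this section provides the oscillations.

\begin{lemma}\label{lem osc}
Let $\Omega\subset\Sp^d$ be open and nonempty, and let $g_1,g_2\in L^1(\Sp^d)$. For all large real $k$ there is $\psi_k\in C_c^\infty(\Omega)$ with $\int g_1\psi_k=\int g_2\psi_k=0$ and
\[
\|\psi_k\|_2=1,\qquad\|\psi_k\|_\infty\leq C,\qquad\|\psi_k\|_{H^m}\leq C_mk^m\quad\text{for all }m\in\R.
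\]
\end{lemma}

\begin{proof}
Take local coordinates $y$ and a cutoff function $\chi\not\equiv0$ supported in a chart inside $\Omega$. The three functions $\chi\cos(jky_1)$, $j=1,2,3$, satisfy the two upper bounds. For integers $m\geq0$ this follows by differentiation, for integers $m<0$ by integration by parts, and for other $m$ by interpolation. Their Gram matrix in $L^2$ tends to a positive multiple of the identity as $k\to\infty$. A normalized linear combination of them satisfies the two linear conditions.
\end{proof}

\section{Regularity and gluing}

We first show that maximizers are regular enough to be glued. For minimizers of $c_{BE}(s)$ in dimension one, a related Euler--Lagrange equation and its regularity appear in \cite{PWW}. There the case $\lambda=0$ below does not arise.

\begin{proposition}\label{prop reg}
If $u$ attains $F(E)$ for some $E>0$, then $u$ and $Pu$ are H\"older continuous.
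\end{proposition}

\begin{proof}
The admissible set is convex, so $\int u^{p-1}(v-u)\leq0$ for all admissible $v$. It is the intersection of two closed convex sets which contain $0$ in their interior. Its normal cone at $u$ is therefore the sum of their normal cones. That is,
\[
u^{p-1}=\lambda Pu+g,
\]
where $\lambda\geq0$ and $g\in H^{-s}$ satisfies $(g,v)\leq(g,u)$ whenever $\|v\|_*\leq1$. For $\|\psi\|\leq1/3$, Lemma \ref{lem constraint} allows us to take $v=(u\pm\psi)/(1+[\psi]_u)$. This gives $|(g,\psi)|\leq(g,u)[\psi]_u$. By homogeneity and \eqref{smoothing}, $g\in C^\infty(\Sp^d)$.

Suppose that $\lambda>0$. We use the argument of Brezis and Kato \cite{BrKa}. With $V=\lambda^{-1}|u|^{p-2}1_{\{|u|>L\}}$, the function $u-P^{-1}(Vu)$ is bounded. For $p\leq q<\infty$, the Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
\|P^{-1}(Vw)\|_q\leq C_q\|Vw\|_{q_1}\leq C_q\|V\|_{d/(2s)}\|w\|_q,\qquad\tfrac1{q_1}=\tfrac1q+\tfrac{2s}d.
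\end{equation}
For large $L$, the map $w\mapsto P^{-1}(Vw)$ is thus a contraction on both $L^p$ and $L^q$, and the Neumann series shows $u\in L^q$. Hence $Pu\in L^q$ for all $q<\infty$. So $u$ is H\"older continuous, and by the equation so is $Pu$.

Suppose that $\lambda=0$, so that $u^{p-1}$ is smooth. Let $u_\ell$ be the component of $u$ in $\cH_\ell$. Then $\|u-u_\ell\|\leq\|u\|$, and $\|u_\ell\|\leq1/3$ for large $\ell$. We use the inequality $|x+y|^p\geq|x|^p+px^{p-1}y+c_p|y|^p$, together with Lemma \ref{lem constraint} and \eqref{scaling}, to get
\[
N(u)-p\int gu_\ell+c_p\|u_\ell\|_p^p\leq N(u-u_\ell)\leq(1+[u_\ell]_u)^pN(u).
\]
By \eqref{smoothing}, $\|u_\ell\|_2^p\leq\|u_\ell\|_p^p\leq C_M\ell^{-M}\|u_\ell\|_2$ for every $M$. Hence $u\in C^\infty(\Sp^d)$.
\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop glue}
Let $u_1,u_2\in H^s\setminus\{0\}$ satisfy $\|u_i\|_*\leq1$, and suppose that $u_i$ and $Pu_i$ are H\"older continuous. Then
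\[
F(\|u_1\|^2+\|u_2\|^2)>N(u_1)+N(u_2).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The test function.} After rotating each $u_i$ and changing its sign, we may assume that $u_1(e)>0$ and $u_2(-e)>0$. Let $T=T_\eps$ with $\eps\to0$. By \eqref{tail}, dominated convergence and the formula for the kernel of $P^{-1}$,
\begin{equation}\label{I}
I:=\langle u_1,Tu_2\rangle=\int(Pu_1)\,Tu_2=\big(\kappa^{-1}u_1(e)u_2(-e)+o(1)\big)\,\eps.
\end{equation}
Fix $\gamma\in(0,1)$ with $u_i,Pu_i\in C^\gamma$, so that also $u_i^{p-1}\in C^\gamma$. Fix $1<q<\min\{2,p/2\}$, and put $\eta=\min\{q-1,\frac{\gamma}{8d}\}$.

Let $R=\exp(\tau\Delta)$ be the heat operator on $\Sp^d$ at time $\tau=\eps^{1/(4d)}$. Expanding its kernel in spherical harmonics gives $\|Rg\|_\infty+\|PRg\|_\infty\leq C\tau^{-d}\|g\|_1$. The kernel is a probability density with second moment $O(\tau)$, so $\|g-Rg\|_\infty\leq C\tau^{\gamma/2}\|g\|_{C^\gamma}$. Define the mollified tails
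\[
w_1=R\,Tu_2,\qquad w_2=R\,T^{-1}u_1.
\]
By \eqref{tail q} and the symmetry of $R$,
\begin{gather}
\|w_i\|_\infty+\|Pw_i\|_\infty\leq C\eps^{3/4},\label{w small}\\
\Big|\int g\,(Tu_2-w_1)\Big|+\Big|\int g\,(T^{-1}u_1-w_2)\Big|\leq C\eps^{1+\eta}\|g\|_{C^\gamma}.\label{cancel}
\end{gather}

Next, apply Lemma \ref{lem osc} with $\Omega=\{u_1>u_1(e)/2\}$, $g_1=Pu_1$, $g_2=u_1^{p-1}$ and $k=\eps^{-\eta/(4s)}$. Put $\psi=\beta\eps^{1/2}k^{-s}\psi_k$. By \eqref{I} and \eqref{smoothing} we can fix $\beta>0$ such that, for small $\eps$,
\begin{equation}\label{psi}
\|\psi\|^2\leq I,\qquad\|\psi\|_2^2=\beta^2\eps^{1+\eta/2},\qquad\|\psi\|_\infty\leq C\eps^{1/2},\qquad[\psi]_{u_1}\leq C\eps^2.
\end{equation}
Our test function is
\[
v=v_1+Tv_2,\qquad v_1=u_1-w_1+\psi,\qquad v_2=u_2-w_2.
\]

\emph{Step 2. The energy.} Taking $g=Pu_i$ in \eqref{cancel} gives $\langle u_i,w_i\rangle=I+O(\eps^{1+\eta})$ for $i=1,2$. Since $\langle u_1,\psi\rangle=0$, we obtain from \eqref{w small} and \eqref{psi} that
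\[
\|v_1\|^2+\|v_2\|^2=\|u_1\|^2+\|u_2\|^2-4I+\|\psi\|^2+O(\eps^{1+\eta}).
\]
Using also \eqref{tail q}, we find $\langle v_1,Tv_2\rangle=\int(T^{-1}v_1)Pv_2=I+O(\eps^{3/2})$. Hence, for small $\eps$,
\begin{equation}\label{energy}
\|v\|^2\leq\|u_1\|^2+\|u_2\|^2-I+O(\eps^{1+\eta})\leq\|u_1\|^2+\|u_2\|^2.
\end{equation}

\emph{Step 3. The constraint.} We have $\|v-u_1-Tu_2\|\to0$ and
\begin{align*}
v-u_1&=(Tu_2-w_1)+\psi-Tw_2,\\
T^{-1}v-u_2&=(T^{-1}u_1-w_2)+T^{-1}(\psi-w_1).
\end{align*}
The first term in each line is controlled by \eqref{cancel} with $g=h_z^{p-1}$, and $\psi$ is controlled by \eqref{psi}. The last term in each line is $O(\eps^{3/2})$ in $L^1$ by \eqref{tail q}. Thus Lemma \ref{lem constraint} gives
\begin{equation}\label{constraint}
\|v\|_*\leq1+C\eps^{1+\eta}.
\end{equation}

\emph{Step 4. The $L^p$ norm.} Since $q\leq\min\{2,p-1\}$, all $x,y\in\R$ satisfy
\[
\big||x+y|^p-|x|^p-|y|^p-px^{p-1}y-py^{p-1}x\big|\leq C\big(|x|^{p-q}|y|^q+|x|^q|y|^{p-q}\big).
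\]
(By symmetry assume $|y|\leq|x|$, and use Taylor's formula.) Take $x=v_1$ and $y=Tv_2$ and integrate. By conformal invariance and \eqref{tail q}, the right side contributes $O(\eps^q)$. In the two cross terms we may replace $v_i$ by $u_i$ at a cost $O(\eps^{3/2})$. Hence
\[
N(v)=N(v_1)+N(v_2)+p\int u_1^{p-1}Tu_2+p\int u_2^{p-1}T^{-1}u_1+O(\eps^{1+\eta}).
\]
The function $|x|^p$ is convex, and uniformly so away from $0$. Since $\int u_1^{p-1}\psi=0$, there is $c>0$ with
\begin{align*}
N(v_1)&\geq N(u_1)-p\int u_1^{p-1}w_1+c\int_\Omega(\psi-w_1)^2,\\
N(v_2)&\geq N(u_2)-p\int u_2^{p-1}w_2.
\end{align*}
The linear terms cancel up to $O(\eps^{1+\eta})$, by \eqref{cancel} with $g=u_i^{p-1}$. Also $\int_\Omega(\psi-w_1)^2\geq\|\psi\|_2^2-C\eps^{5/4}$. We arrive at
\[
N(v)\geq N(u_1)+N(u_2)+c\beta^2\eps^{1+\eta/2}-C\eps^{1+\eta}.
\]
On the other hand, $N(v)\leq F(\|u_1\|^2+\|u_2\|^2)+C\eps^{1+\eta}$ by \eqref{energy}, \eqref{constraint} and \eqref{scaling}. Taking $\eps$ small completes the proof.
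\end{proof}

\section{Proof of Theorems \ref{thm strict} and \ref{thm main}}

We call a sequence $(u_n)$ \emph{maximizing at level $E$} if
\[
\limsup\|u_n\|^2\leq E,\qquad\limsup\|u_n\|_*\leq1,\qquad\liminf N(u_n)\geq F(E).
\]

\begin{proposition}\label{prop compact}
Let $(u_n)$ be maximizing at level $E>0$. After translations and dilations, a subsequence converges strongly in $H^s$ to some $u$ with $\|u\|^2=E$. In particular, $F(E)$ is attained, and every maximizer satisfies $\|u\|^2=E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem refined}, $\liminf\|u_n\|_*>0$. After translations and dilations, $|\int u_n|$ is bounded away from zero. Along a subsequence, $u_n\to u\neq0$ weakly and almost everywhere. Let $E_1=\|u\|^2$ and $g_n=u_n-u$, so that $\limsup\|g_n\|^2\leq E-E_1$.

We have $\hat g_n\to0$ locally uniformly, and hence $\|u\|_*\leq1$. Moreover, $|\hat g_n|\leq|\hat u_n|+|\hat u|$ and $\hat u(z)\to0$ as $|z|\to1$. Hence $\limsup\|g_n\|_*\leq1$; compare \cite[Lemma 4.2]{Ko}. The Brezis--Lieb lemma, \eqref{scaling} and Lemma \ref{lem F} give
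\[
F(E)\leq N(u)+\liminf N(g_n)\leq F(E_1)+F(E-E_1)\leq F(E).
\]
So equality holds throughout. Thus $u$ attains $F(E_1)$, and $(g_n)$ is maximizing at level $E-E_1$.

Suppose that $E_1<E$. The same argument applied to $(g_n)$ yields $\tilde u\neq0$ which attains $F(E_2)$, where $E_2=\|\tilde u\|^2\leq E-E_1$, and
\[
F(E)=F(E_1)+F(E_2)+F(E-E_1-E_2).
\]
By Propositions \ref{prop reg} and \ref{prop glue}, $F(E_1)+F(E_2)<F(E_1+E_2)$. This contradicts Lemma \ref{lem F}. Hence $E_1=E$, and the convergence is strong.
\end{proof}

We also need the second constraint to be active. For this we use the second variation argument of Frank and Lieb \cite{FrLi}, see also \cite{Frank}.

\begin{lemma}\label{lem active}
If $E>1$ and $u$ attains $F(E)$, then $\|u\|_*=1$.
\end{lemma}

\begin{proof}
Suppose that $\|u\|_*<1$. Since $\|u\|^2=E$, the function $u$ is then a local minimizer of $\|v\|^2/\|v\|_p^2$. The second variation gives
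\[
\|\varphi\|^2\geq(p-1)\frac{\|u\|^2}{N(u)}\int|u|^{p-2}\varphi^2\qquad\text{whenever}\quad\int u^{p-1}\varphi=0.
\]
By Hersch's lemma (see \cite{FrLi}), after a conformal transformation we have $\int\xi_j|u|^p=0$ for $j=1,\dots,d+1$. Taking $\varphi=\xi_ju$ and summing, we get $\sum_j\|\xi_ju\|^2\geq(p-1)\|u\|^2$.

The symmetric operator $\sum_j\xi_jP\xi_j$ commutes with $O(d+1)$, so it acts on each $\cH_\ell$ as a scalar. This scalar is at most $\alpha_{\ell+1}$, because $\xi_j\cH_\ell\subset\cH_{\ell-1}\oplus\cH_{\ell+1}$. Finally, $\alpha_{\ell+1}\leq(p-1)\alpha_\ell$, with strict inequality for $\ell\geq1$. Hence $u$ is constant. But then $\|u\|_*^2=E>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $E=(1-t)^{-1}$. By \eqref{dist}, the functions with $\mathsf t=t$ are the nonzero multiples of those with $\|u\|^2=E$ and $\|u\|_*=1$. By Proposition \ref{prop compact} and Lemma \ref{lem active}, $F(E)$ is attained, and only by such functions. This proves \eqref{PhiF}. It also shows that the minimizers of \eqref{Phi} are the multiples of the maximizers of \eqref{F}.

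A sequence as in the theorem, normalized by $\|u_n\|^2=E$, is maximizing at level $E$. So Proposition \ref{prop compact} gives the convergence. Continuity of $\Phi$ follows from that of $F$.

Finally, let $1<E<E'$ and let $u$ attain $F(E')$. Then $(E/E')^{1/2}u$ is admissible for $F(E)$, but it is not a maximizer by Lemma \ref{lem active}. Thus $F(E)/E^{p/2}$ is strictly decreasing on $(1,\infty)$, and $\Phi$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm strict}]
Apply Proposition \ref{prop glue} to maximizers for $F(E_1)$ and $F(E_2)$. These exist by Proposition \ref{prop compact} and are regular by Proposition \ref{prop reg}. In particular $F(k)>kF(1)=k$, and \eqref{PhiF} gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm small}}

Write $E=1+r$, so that $r=t/(1-t)$. Let $\Pi_2$, $\Pi_{\geq2}$ and $\Pi_{\geq3}$ be the projections onto the spherical harmonics of the indicated degrees.

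\emph{Step 1. Removing the constraint.} Let $u$ attain $F(1+r)$. After a conformal transformation and a change of sign, $\hat u$ takes its maximum $1$ at $z=0$. Since $h_z=1+2a\,z\cdot\xi+O(|z|^2)$ in $H^s$, this implies $u=1+\rho$ with
\[
\rho\in\Sigma_r:=\{\rho\in H^s\,:\,\Pi_{\geq2}\rho=\rho,\ \|\rho\|^2=r\}.
\]
Conversely, for $\rho\in\Sigma_r$ and all $|z|<1$ we have
\[
0<\hat1(z)=1-\tfrac12\|1-h_z\|^2\leq1-c|z|^2,\qquad|\hat\rho(z)|\leq C\sqrt r\,|z|^2.
\]
So $\|1+\rho\|_*=1$ if $r$ is small. For such $r$ our problem is to maximize $N(1+\rho)$ over $\Sigma_r$.

\emph{Step 2. The expansion.} Write $\rho=Y+\zeta$ with $Y=\Pi_2\rho$, and put $\sigma=(r/\alpha_2)^{1/2}$. The functional $\mathcal R(\rho)=N(1+\rho)-1-\binom p2\|\rho\|_2^2$ is of class $C^2$ on $\Pi_{\geq2}H^s$, with $\mathcal R''(0)=0$. As $\cH_2$ is finite-dimensional, $\mathcal R(Y)=\binom p3\int Y^3+O(r^2)$ and $\mathcal R'(Y)=O(r)$. Hence
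\[
\mathcal R(\rho)=\mathcal R(Y)+O(r\|\zeta\|)+o(\|\zeta\|^2).
\]
Also $\|\rho\|_2^2\leq\sigma^2-(\alpha_2^{-1}-\alpha_3^{-1})\|\zeta\|^2$. So for some $c>0$,
\[
N(1+\rho)\leq1+\binom p2\sigma^2+\binom p3\int Y^3-c\|\zeta\|^2+O(r^2),
\]
with equality if $\zeta=0$. Since $\|Y\|_2\leq\sigma$, Lemma \ref{lem cubic} gives
\[
F(1+r)=1+\binom p2\sigma^2+\binom p3\gamma_d\,\sigma^3+O(r^2).
\]
Inserting this into \eqref{PhiF} proves \eqref{expansion}.

From now on $1+\rho$ is any maximizer, and $r\to0$. The last two displays show that $\|\zeta\|=O(r)$ and that $Z:=Y/\sigma$ satisfies $\|Z\|_2\to1$ and $\int Z^3\to\gamma_d$. After an orthogonal transformation, $Z$ is a diagonal quadratic form with nonincreasing coefficients. Then $Z\to Z_0$, with $Z_0$ from Lemma \ref{lem cubic}.

\emph{Step 3. Uniform smallness.} The Euler--Lagrange equation on $\Sigma_r$ is
\begin{equation}\label{EL}
\lambda P\rho=\Pi_{\geq2}(1+\rho)^{p-1}.
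\end{equation}
Testing it with $\rho$ shows $\lambda\to\lambda_*:=(p-1)/\alpha_2$. By Proposition \ref{prop reg}, $\rho$ is continuous. We have $|(1+\rho)^{p-1}-1|\leq C(|\rho|+|\rho|^{p-1})$, and $\Pi_{\geq2}$ is bounded on every Lebesgue space. So for $p\leq q<\infty$ we get, as in \eqref{HLS},
\[
\|\rho\|_q\leq C_q\|\rho\|_{q_1}+C_q\|\rho\|_p^{p-2}\|\rho\|_q.
\]
We absorb the last term and interpolate $L^{q_1}$ between $L^1$ and $L^q$. This gives $\|\rho\|_q\leq C_q\|\rho\|_1\to0$. For large $q$, \eqref{EL} then yields $\|\rho\|_\infty\to0$. In particular, $1+\rho>0$.

\emph{Step 4. Uniqueness and symmetry.} We perform a Lyapunov--Schmidt reduction. Consider the equation
\[
\zeta=\lambda^{-1}P^{-1}\Pi_{\geq3}(1+Y+\zeta)^{p-1}\qquad\text{in }\Pi_{\geq3}C(\Sp^d).
\]
Its linearization in $\zeta$ at $(Y,\lambda,\zeta)=(0,\lambda_*,0)$ is $1-\alpha_2P^{-1}$, which is invertible by the Fredholm alternative. So there is a unique small solution $\zeta(Y,\lambda)$. It depends smoothly on $(Y,\lambda)$, also with values in $H^s$. It is $O(d+1)$-equivariant and of size $O(\|Y\|^2)$.

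Define $\mu$ by $\lambda\alpha_2=p-1+\binom{p-1}2\sigma\mu$. The $\cH_2$-component of \eqref{EL} and the condition $\|\rho\|^2=r$ become
\begin{equation}\label{reduced}
\Pi_2(Z^2)-\mu Z+O(\sigma)=0,\qquad\|Z\|_2^2+O(\sigma^2)=1.
\end{equation}
The remainders are uniform for $\lambda$ near $\lambda_*$ and smooth in $(Z,\mu,\sigma)$. In particular, $\mu\to\gamma_d$. By equivariance under the coordinate reflections, \eqref{reduced} restricts to a system on the diagonal forms.

At $\sigma=0$ this is the Lagrange system of the problem in Lemma \ref{lem cubic}. By that lemma its Jacobian at $(Z_0,\gamma_d)$ is invertible. For small $\sigma$ there is thus exactly one solution near $(Z_0,\gamma_d)$, which proves uniqueness.

By this uniqueness, $Z$ is invariant under permutations of $\xi_2,\dots,\xi_{d+1}$, so it is a multiple of $Z_0$. By equivariance, $\rho$ depends on $\xi_1$ only. After rotating the $\xi_1$-axis to $e$, the corresponding function on $\R^d$ is radial. \qed

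\section{Proof of Theorem \ref{thm large}}

(i) Lemma \ref{lem F} and Theorem \ref{thm strict} give $1<\Lambda<\infty$. Since $F(E)\geq\lfloor E/E_0\rfloor F(E_0)$ for every $E_0>0$, we have $F(E)/E\to\Lambda$ as $E\to\infty$. Now use \eqref{PhiF}.

(ii) Normalize $\|u\|_*=1$. By Proposition \ref{prop compact} and Lemma \ref{lem active},
\[
\sup_{u\neq0}\frac{N(u)}{\|u\|^{\theta p}\|u\|_*^{(1-\theta)p}}=\sup_{E\geq1}\frac{F(E)}{E^{\theta p/2}},
\]
and one supremum is attained if and only if the other is. For $\theta>2/p$ the quotient on the right is continuous and tends to zero, so it has a maximum. For $\theta=2/p$ it has none, because $F(2E)>2F(E)$. In this case both suprema equal $\Lambda$.

(iii) Let $s=1$, so that $p=2+2/a$. We show that, as $d\to\infty$,
\begin{equation}\label{two claims}
\Lambda\geq\tfrac14\exp(2)-o(1),\qquad\sup\frac{N(u)}{\|u\|^2}\leq1+o(1),
\end{equation}
where the supremum is over nonnegative radial functions with $0<\|u\|_*\leq1$. Since $\exp(2)>4$ and $F(E)/E\to\Lambda$, this proves (iii).

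Put $U=(2/(1+|x|^2))^a$, $K=U^{p-1}/|\Sp^d|$ and $g=U\cdot(u\circ\mathcal S)$. Then
\[
\frac{N(u)}{\|u\|^2}=a(a+1)\frac{\int_{\R^d}|g|^p}{\int_{\R^d}|\nabla g|^2},\qquad\|u\|_*=\sup_{\lambda>0}\lambda^{-a}\|K_\lambda*g\|_\infty.
\]
Writing $K$ as a mixture of Gaussians, we find for $y>0$ that
\begin{align*}
\widetilde K(y):=\int_{\R^d}K(x)\cos(yx_1)\,dx&=\frac{2^{a+1}\Gamma(a+\frac32)}{\sqrt\pi\,\Gamma(a+2)}\int_0^\infty\exp\Big(-\tau-\frac{y^2}{4\tau}\Big)d\tau\\
&\leq2^{a+1}(1+y)\exp(-y).
\end{align*}
(Split the integral at $\tau=y$.) Hence $m_d:=\sup_yy^a\widetilde K(y)$ satisfies $m_d^{1/a}\leq(2+o(1))\,a\exp(-1)$.

Take $g=\chi(x/L)\cos x_1$ with $\chi\in C_c^\infty(\R^d;[0,1])$, and let $L\to\infty$ with $d$ fixed. Uniformly in $x$ and locally uniformly in $\lambda$,
\[
K_\lambda*g-\widetilde K(1/\lambda)\,g\to0.
\]
Moreover, $|K_\lambda*g|\leq C$, and $d$ integrations by parts in $x_1$ give
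\[
|K_\lambda*g|\leq C\max\{\lambda,L^{-1}\}^d\min\{1,(\lambda L)^d\}=C\lambda^d.
\]
So very large and very small $\lambda$ are negligible, and $\limsup_{L\to\infty}\|u\|_*\leq m_d$. Letting $\chi$ tend to the indicator function of a ball, we obtain from (ii) that
\[
\Lambda\geq a(a+1)\,m_d^{-2/a}\cdot\frac2\pi\int_0^\pi|\cos y|^p\,dy.
\]
This gives the first claim in \eqref{two claims}.

For the second claim, let $a\geq2$ and $g=|x|^{-a}w(\log|x|)$ with $w\geq0$. Then
\[
\frac{N(u)}{\|u\|^2}=\frac{a(a+1)\int_\R w^p}{\int_\R(w'^2+a^2w^2)}.
\]
Testing $\|u\|_*\leq1$ with radial bubbles gives $\int_\R w\cosh^{-a-2}(\cdot-y)\leq\int_\R\cosh^{-d}\leq2$ for all $y\in\R$. So on every interval $J$ of length $1/a$ we have $\int_Jw\leq4$, and thus $\min_Jw\leq4a$.

Let $M=\max_Jw$. If $M\leq48a^2$, then $\int_Jw^p\leq(48a^2)^{2/a}\int_Jw^2$. If $M>48a^2$, then
\[
\tfrac78M^{3/2}\leq\tfrac32\int_Jw^{1/2}|w'|\leq3\Big(\int_Jw'^2\Big)^{1/2}.
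\]
Since $p\leq3$, this gives $a^2\int_Jw^p\leq4a^2M^2\leq M^3/12\leq\int_Jw'^2$. Summing over a partition of $\R$ into such intervals, we get $N(u)/\|u\|^2\leq\frac{a+1}a(48a^2)^{2/a}$, which tends to $1$. \qed

\section{The orders $d/2\leq s<d/2+1$}\label{sec high}

Let now $d/2\leq s<d/2+1$. For $u\in H^s(\Sp^d)$ with components $u_\ell\in\cH_\ell$, put
\[
Q(u)=\sum_{\ell\geq1}\Big(\prod_{j=1}^{\ell-1}\frac{j+d/2+s}{j+d/2-s}\Big)\|u_\ell\|_2^2.
\]
If $s>d/2$, then $p=\frac{2d}{d-2s}<0$. In this case we consider only $u>0$, and set
\begin{gather*}
Tu=J_\phi^{1/p}u\circ\phi,\qquad N(u)=\int u^p,\qquad m(u)=\inf_T\int Tu,\\
A(u)=Q(u)-\frac{(\int u)^2}{1-p},\qquad D(u)=A(u)+\frac{N(u)^{2/p}}{1-p}.
\end{gather*}
If $s=d/2$, we set
\begin{gather*}
Tu=u\circ\phi+\log J_\phi,\qquad N(u)=\int\exp u,\qquad m(u)=\exp\sup_T\int Tu,\\
A(u)=Q(u)+2\int u,\qquad D(u)=A(u)-2\log N(u).
\end{gather*}
In both cases $A$ and $N$ are conformally invariant and $D\geq0$. These are the reverse Sobolev inequality \cite{FKT} and the Beckner--Onofri inequality \cite{Be}.

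The squared distance to the optimizers is $\mathsf d(u)=\inf_TQ(Tu)$. For $s>d/2$ this agrees, up to a constant factor, with the distance introduced in \cite{KoRev}. One can always achieve $m(u)=1$, by multiplying $u$ by a constant if $s>d/2$ and by adding a constant if $s=d/2$.

\begin{theorem}\label{thm high}
Let $d\geq1$, $d/2\leq s<d/2+1$ and $r>0$. Then
\[
\inf\{D(u)\,:\,m(u)=1,\ \mathsf d(u)=r\}
\]
is attained. Up to conformal transformations, every minimizing sequence is precompact in $H^s(\Sp^d)$.
\end{theorem}

Here no splitting can occur, and the point is to exclude a loss of energy in the weak limit. A weakly closed family of constraints is also used in \cite{AC} for a related stability constant.

\begin{proof}
Let $J_z=((1-|z|^2)/|\xi-z|^2)^d$. The numbers $\int Tu$ are the values of
\[
\hat u(z)=\int uJ_z^{1-1/p}\quad(s>d/2),\qquad\hat u(z)=\int uJ_z+\int\log J_z\quad(s=d/2).
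\]
In the first case, $\hat u(z)\geq(\min u)\int J_z^{1-1/p}\to\infty$ as $|z|\to1$. In the second case, the invariance of $A$ gives $Q(u\circ\phi)=Q(u)$ and $Q(\log J_\phi)=-2\int\log J_z\to\infty$. Hence $Q(Tu)\to\infty$ and $\hat u(z)\to-\infty$.

So the extremum defining $m(u)$ is attained, and after a conformal transformation it is attained at $z=0$. Then $\mathsf d(u)=Q(u)$, by the invariance of $A$. Let $\mathcal K$ be the set of such $u$ with $m(u)=1$ and $Q(u)\leq r$. It is bounded in $H^s$.

We claim that $\mathcal K$ is weakly sequentially closed and that $N$ is weakly sequentially continuous on it. For $s=d/2$, the conditions $\hat u\leq\hat u(0)=0$ pass to weak limits. Moreover, $\exp u$ is bounded in $L^2$ on $\mathcal K$, because $D(2u)\geq0$. This proves the claim in that case.

For $\nu=s-d/2\in(0,1)$, weak convergence implies uniform convergence. A limit $u$ satisfies $u\geq0$ and $\hat u\geq\hat u(0)=1$, and it suffices to show that $u>0$. Suppose that $u(\xi_0)=0$. Since $H^s$ embeds into $C^\nu$ and smooth functions are dense in $H^s$, we have $u(\xi)=o(|\xi-\xi_0|^\nu)$. For $z=(1-\mu)\xi_0$ and $\mu\to0$ this gives
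\[
\hat u(z)\leq C\int\frac{\mu^{d+\nu}\,u(\xi)}{(\mu+|\xi-\xi_0|)^{2d+2\nu}}\to0,
\]
which contradicts $\hat u\geq1$. The claim is proved.

Thus $N$ has a maximizer on $\mathcal K$. We show that every maximizer $u$ has $Q(u)=r$. Suppose that $Q(u)<r$. Take $\psi_k$ from Lemma \ref{lem osc}, orthogonal to $u^{p-1}$ if $s>d/2$ and to $\exp u$ if $s=d/2$. Let $v=u+k^{-s-1}\psi_k$. Then $v-u\to0$ in $H^s$ and uniformly, and Taylor's formula gives
\[
N(v)\geq N(u)+ck^{-2s-2}.
\]
(For $s=d/2$ we use $1\leq\int\psi_k^2\exp(u)\int\psi_k^2\exp(-u)\leq C\int\psi_k^2\exp(u)$.) The extremum of $\hat v$ is attained in a compact set independent of $k$. Hence $m(v)=1+O(k^{-M})$ for every $M$. For large $k$, normalizing $v$ and applying a conformal transformation therefore gives an element of $\mathcal K$ with a larger value of $N$. This is a contradiction.

On $\{m=1,\ \mathsf d=r\}$ the quantity $A$ is constant, so $D$ is a strictly decreasing function of $N$. Hence the maximizers of $N$ on $\mathcal K$ attain the infimum in the theorem. A minimizing sequence can be moved into $\mathcal K$, and any weak limit of it then maximizes $N$. The limit thus has $Q=r$, and the convergence is strong.
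\end{proof}

\appendix

\section{A computation}

\begin{lemma}\label{lem cubic}
The maximum of $\int Z^3$ over $Z\in\cH_2$ with $\|Z\|_2=1$ equals $\gamma_d$. Up to $O(d+1)$, it is attained only at the positive multiple $Z_0$ of $(d+1)\xi_1^2-1$. Among diagonal forms of norm one, $Z_0$ is a nondegenerate critical point.
\end{lemma}

\begin{proof}
Let $n=d+1$. Up to $O(n)$ we have $Z=\sum_jA_j\xi_j^2$ with $\sum_jA_j=0$. Comparison with Gaussian moments gives
\[
\int Z^2=\frac{2\sum_jA_j^2}{n(n+2)},\qquad\int Z^3=\frac{8\sum_jA_j^3}{n(n+2)(n+4)}.
\]
So we maximize $\sum_jA_j^3$ subject to $\sum_jA_j=0$ and $\sum_jA_j^2=1$. At a critical point, $A_j^2=\mu A_j+\nu$ for all $j$. Hence the $A_j$ take two values $x>y$, and $\sum_jA_j^3=\mu=x+y$. If $x$ has multiplicity $m$, then
\[
x=\sqrt{\frac{n-m}{nm}},\qquad y=-\sqrt{\frac m{n(n-m)}}.
\]
Both are strictly decreasing in $m$. So the maximum is $(n-2)/\sqrt{n(n-1)}$, attained exactly for $m=1$. This gives the value $\gamma_d$.

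At $(x,y,\dots,y)$ the tangent space is $\{b\in\R^n:b_1=0,\ \sum_jb_j=0\}$. On it, the Hessian of $\frac13\sum_jA_j^3-\frac\mu2\sum_jA_j^2$ is $2y-\mu=y-x<0$ times the identity.
\end{proof}

\end{document}
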